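\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\UaN}{\mathcal U_{a,N}}
\newcommand{\OPN}{\operatorname{Op}_N}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[The optimal rate for parabolic maps]
{The optimal rate of quantum unique ergodicity for parabolic maps
in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marklof and Rudnick showed that all eigenfunctions of a quantized
irrational skew translation of the two-torus equidistribute, generically
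at the rate $N^{-1/4+\epsilon}$, where $1/N$ is Planck's constant.
We find the optimal rate for the maps $x\mapsto Ax+\alpha$ of $\TT^{2d}$,
for every $d$ and every unipotent symplectic matrix $A\ne I$.

For almost all $\alpha$ the rate is $N^{-1/\kappa+\epsilon}$, with an
explicit integer $\kappa$ which cannot be lowered. It is determined by the
largest Jordan block of $A$ and by the rational zeros of two quadratic
forms, so that matrices which are conjugate over the reals may have
different rates. For trigonometric observables we find the optimal exponent
for every $\alpha$ which makes the map ergodic. The main tool is an
analogue of Hua's estimate for complete exponential sums whose terms are
non-commuting operators.
\end{abstract}

\maketitle

\section{Introduction}

How evenly are the stationary states of a quantum system spread over phase
space, if the classical motion is ergodic? By Schnirelman's theorem
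\cite{Sch,Zel,CdV}, most of them equidistribute in the semiclassical limit.
When all of them do, one speaks of {\em quantum unique ergodicity} (QUE),
and the next problem is to find how fast the worst state approaches
equidistribution.

Quantized maps of the torus \cite{HB} allow one to study this question in
detail. Planck's constant is then $1/N$, a smooth function $f$ on
$\TT^{2d}$ becomes an operator $\OPN(f)$ on a space of dimension $N^d$, and
the map becomes a unitary propagator. For hyperbolic maps of $\TT^2$, QUE
fails \cite{FND}, although it holds for Hecke eigenfunctions \cite{KR}; see
\cite{Kel,KORS} for higher dimensions.

The first maps known to satisfy QUE were the skew translations
$(p,q)\mapsto(p+\alpha,q+2p)$ of Marklof and Rudnick \cite{MR}. They
replaced $\alpha$ by a nearby fraction $a/N$, and showed that expectation
values in eigenstates differ from the phase-space average by $O(M^{-1/2})$,
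where $M$ is the reduced denominator of $a/N$. For generic $\alpha$ this is
$O(N^{-1/4+\epsilon})$, and they proved that $1/4$ is optimal. Rosenzweig
\cite{Ros} obtained rates for translations of $\TT^2$ and their
perturbations. Ferrari-Dominguez \cite{FD} has recently studied
semiclassical measures and the quantum variance for the non-ergodic linear
shears $\left(\begin{smallmatrix}I&*\\0&I\end{smallmatrix}\right)$ of
$\TT^{2d}$.

In this paper we treat the general {\em parabolic map}
$$
A_\alpha: x\mapsto Ax+\alpha \bmod 1,\qquad
A\in\Sp(2d,\ZZ)\text{ unipotent},\quad A\neq I .
$$
Let $L$ be the transpose of $A$. The map is ergodic precisely when
\begin{equation}\label{erg}
\nu\cdot\alpha\notin\QQ\quad\text{for all non-zero $\nu\in\ZZ^{2d}$ with
$L\nu=\nu$},
\end{equation}
and apart from translations, every ergodic affine symplectic map of zero
entropy is of this kind (see \cite{Hahn}). For each $N$, and each vector
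$a$ in a certain coset of $\ZZ^{2d}$ in $\frac12\ZZ^{2d}$, there is a
propagator $\UaN$ which quantizes $A_{a/N}$ exactly
(Section~\ref{sec quant}). We call such $a$ {\em admissible}. An
{\em approximant} is an admissible $a$ with $|\alpha-a/N|\le C/N$, where
$C$ is any fixed constant. Under \eqref{erg}, the compactness argument of
\cite{MR} still gives QUE. Our subject is the rate, for which we know of no
earlier result when $d>1$.

Put $X=\log L$, a nilpotent rational matrix, and let $\omega$ be the
symplectic form. To a non-zero $n\in\QQ^{2d}$ we attach two integers,
$$
k(n)=\min\{j: X^jn=0\},\qquad r(n)=\max\{j:\omega(n,X^jn)\ne0\},
$$
with $r(n)=0$ if there is no such $j$. Then $r(n)<k(n)$, and $r(n)$ is zero
or odd. The maximum $K\ge2$ of $k(n)$ is the size of the largest Jordan
block of $A$. Define $\kappa=\max(4,\kappa_0)$, where
\begin{equation}\label{kappa}
\kappa_0=\begin{cases}
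K+1&\text{if some $n$ has $k(n)=K$, $r(n)<K-1$},\\
K&\text{if not, but some $n$ has $k(n)=K-1$, $r(n)<K-3$},\\
K-1&\text{otherwise.}
\end{cases}
\end{equation}

\begin{thm}[The optimal rate]\label{main}
For almost all $\alpha\in\RR^{2d}$ the following hold.

{\rm (i)} For all $f\in C^\infty(\TT^{2d})$, all $N$, all approximants $a$
and all normalized eigenfunctions $\psi$ of $\UaN$,
$$
\langle\OPN(f)\psi,\psi\rangle-\int_{\TT^{2d}}f\,dx
\ll_{f,\alpha,C,\epsilon}N^{-1/\kappa+\epsilon},\qquad\forall\epsilon>0 .
$$

{\rm (ii)} There is an observable $f(x)=e^{2\pi i n\cdot x}$, with $n\ne0$
depending only on $A$, such that for infinitely many $N$, and $a$ the
admissible vector nearest to $N\alpha$, some normalized eigenfunction
satisfies
$$
|\langle\OPN(f)\psi,\psi\rangle|\gg N^{-1/\kappa}.
$$
\end{thm}

For $d=1$ we have $\kappa=4$, as in \cite{MR}. If $K$ is odd then
$\kappa=K+1$. If $A$ is a single Jordan block then $\kappa=\max(4,2d-1)$.
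If $A$ consists of two blocks of even size $K\ge6$, and the quadratic form
$\omega(n,X^{K-1}n)$ is rationally equivalent to a multiple of $x^2-Dy^2$
with $D>0$, then $\kappa=K+1$ when $D$ is a square and $\kappa=K-1$ when it
is not. These last matrices are all conjugate in $\Sp(2d,\RR)$.

Theorem~\ref{main} comes from estimates which hold for each $N$ and $a$,
with no diophantine hypothesis. Let $\Delta(n)$ be the maximum of
$|\langle\OPN(f)\psi,\psi\rangle|$ over normalized eigenfunctions of
$\UaN$, for $f(x)=e^{2\pi i n\cdot x}$. Let $\nu(n)$ be the primitive
integer vector in the direction of $X^{k(n)-1}n$; it is fixed by $L$. For
$k\ge2$ define a multiplicative function $H_k$ by
$$
H_k(p^j)=\begin{cases}
p^{\lceil j/k\rceil-1/2}& j\equiv1\bmod k,\\
p^{\lceil j/k\rceil}&\text{otherwise.}\end{cases}
$$
Thus $M^{1/k}\le H_k(M)\le M^{1/2}=H_2(M)$. We set $H_1=H_2$.

\begin{thm}\label{each}
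Let $a$ be admissible, $0\ne n\in\ZZ^{2d}$, $k=k(n)$ and $r=r(n)$.

{\rm (i)} If $r\ge3$ then, whatever the value of $a$,
$$
\Delta(n)\ll_{A,\epsilon}|n|\,N^{-1/\max(4,r)+\epsilon}.
$$

{\rm (ii)} If $r\le1$, and $M$ is the reduced denominator of
$\nu(n)\cdot a/N$, then
$$
\Delta(n)\ll_{A,\epsilon}|n|\,\frac{M^\epsilon}{H_k(M)} .
$$
If moreover $k\ge2$ and $N$ is co-prime to a certain integer depending only
on $A$ and $n$, then $\Delta(n)\gg_A1/H_k(M)$.
\end{thm}

We start, as in \cite{MR}, by averaging the observable in time. In case
(ii) this leads to commuting operators, and hence to classical exponential
sums. In case (i), which does not occur on $\TT^2$, the operators do not
commute. This forces cancellation even for $a=0$, and it is the reason why
$\kappa_0$ can be smaller than $K+1$. Measuring this cancellation sharply
is the main work of the paper (Theorem~\ref{nchua}). Rational isotropy is
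also responsible for the scars found in \cite{Kel,FD}.

We can describe the exceptional $\alpha$ as well. For real $\beta$, let
$\tau_k(\beta)$ be the supremum of all $\tau$ such that
$|\beta-l/M|<H_k(M)^{-\tau}$ for infinitely many pairs of integers $l$ and
$M\ge1$. Let $\kappa(\alpha)\le\infty$ be the supremum of $K-1$ and of the
numbers $\tau_{k(n)}(\nu(n)\cdot\alpha)$, where $r(n)\le1$ and $k(n)\ge2$.

\begin{thm}\label{every}
Suppose $A_\alpha$ is ergodic. Then $\kappa(\alpha)$ is the infimum of
those $\tau>0$ for which $\Delta(n)\ll_{n,\alpha,C,\tau}N^{-1/\tau}$ holds
for all $n\neq0$, all $C$ and all approximants.
\end{thm}

For a skew translation, $\kappa(\alpha)$ is twice the irrationality
exponent of $\alpha$. Finally, the slow convergence is caused by a sparse
set of $N$.

\begin{thm}\label{typical}
Fix $C$. For almost all $\alpha$ there is a set of integers $N$ of density
one on which Theorem~\ref{main}{\rm (i)} holds with $N^{-1/2+\epsilon}$ in
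place of $N^{-1/\kappa+\epsilon}$. No set of density one allows an exponent
larger than $1/2$.
\end{thm}

\section{Quantum mechanics on $\TT^{2d}$}

\subsection{Notation}
Put $e(x)=e^{2\pi ix}$ and $e_N(x)=e(x/N)$. The mean value of a periodic
function of $t\in\ZZ$ is denoted by $\Av_t$, and the distance from $x$ to
the nearest integer by $\norm{x}_\ZZ$. Congruences between polynomials are
meant coefficient by coefficient, and $v_p(F)$ is the least $p$-adic
valuation of a coefficient of $F$. Implied constants may always depend on
$A$ and $\epsilon$. We use without comment that a bounded factor for each
prime dividing $N$ contributes $O(N^\epsilon)$ in total.

\subsection{States and observables}
The space of states is $\HH_N=L^2((\ZZ/N\ZZ)^d)$. For
$n=(n_1,n_2)\in\ZZ^d\times\ZZ^d$ define the unitary operator
$$
[T(n)\psi](y)=e_N(\tfrac12n_1\cdot n_2+n_2\cdot y)\,\psi(y+n_1).
$$
With $\omega(m,n)=m_1\cdot n_2-m_2\cdot n_1$, one has
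\begin{equation}\label{heis}
T(m)T(n)=e_N(\tfrac12\omega(m,n))\,T(m+n),\qquad
T(Nm)=(-1)^{Nm_1\cdot m_2}I .
\end{equation}
The trace of $T(n)$ vanishes unless $n\equiv0\bmod N$. Hence the $T(n)$,
with $n$ in a set of representatives modulo $N$, form a basis of the
algebra of operators on $\HH_N$. The Weyl quantization of
$f\in C^\infty(\TT^{2d})$ is $\OPN(f)=\sum_n\widehat f(n)T(n)$.

\section{Quantizing parabolic maps}\label{sec quant}

\subsection{The propagator}
The polarization of $m\mapsto m_1\cdot m_2$ is congruent to $\omega$ modulo
$2$, and $L$ preserves $\omega$. So there is $\sigma\in\ZZ^{2d}$ with
$$
(Lm)_1\cdot(Lm)_2-m_1\cdot m_2\equiv\sigma\cdot m\bmod2 .
$$
We call $a$ {\em admissible} if $a\in\frac N2\sigma+\ZZ^{2d}$.

\begin{prop}[Egorov's theorem]
For admissible $a$ there is a unitary operator $\UaN$, unique up to a
scalar, such that
\begin{equation}\label{egorov}
\UaN^{-1}\,T(n)\,\UaN=e_N(a\cdot n)\,T(Ln),\qquad n\in\ZZ^{2d}.
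\end{equation}
Consequently $\UaN^{-1}\OPN(f)\,\UaN=\OPN(f\circ A_{a/N})$, which differs
from $\OPN(f\circ A_\alpha)$ by $O_f(|\alpha-a/N|)$ in norm.
\end{prop}

\begin{proof}
The operators on the right of \eqref{egorov} satisfy both relations
\eqref{heis}, the second because $a$ is admissible. They therefore define a
$*$-automorphism of a full matrix algebra, and this is conjugation by a
unitary. The rest follows by summing Fourier series.
\end{proof}

For skew translations, uniqueness shows that this is the propagator of
\cite{MR}. For any normalized eigenfunction we have
\begin{equation}\label{fourier}
\Big|\langle\OPN(f)\psi,\psi\rangle-\int f\,dx\Big|
\le\sum_{n\ne0}|\widehat f(n)|\,\Delta(n).
\end{equation}

\subsection{Time averages}\label{sec time}
Fix $n\neq0$, and write $k,r,\nu$ for $k(n),r(n),\nu(n)$. Iterating
\eqref{egorov} gives
\begin{equation}\label{W}
W(t):=\UaN^{-t}\,T(n)\,\UaN^t=e_N(a\cdot S_tn)\,T(L^tn),
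\end{equation}
where
$$
S_t=\sum_{j<K}\binom t{j+1}(L-I)^j,\qquad
L^t=\sum_{j<K}\binom tj(L-I)^j .
$$
Put $Q=2\cdot K!$. For $1\le j\le K$ the polynomial $\binom{Qt}j$ has even
integer coefficients and no constant term. Hence
$$
L^{Qt}n=n+\sum_{j=1}^{k-1}m_jt^j,\qquad m_j\in2\ZZ^{2d}.
$$
Since $\omega(Xx,y)=-\omega(x,Xy)$, the polynomial
$$
c(t)=\tfrac12\omega(n,L^{Qt}n)
=\tfrac12\sum_j\omega(n,X^jn)\frac{(Qt)^j}{j!}\in\ZZ[t]
$$
is odd. Let $b(t)$ be $c(t)$ with its linear term removed. Then $b=0$ if
$r\le1$, and $\deg b=r$ otherwise. Write
$a\cdot S_{Qt}n-c(t)=\sum_{j=1}^kP_jt^j$, with $P_j\in\ZZ$. The top
coefficient is
\begin{equation}\label{top}
P_k=\frac{Q^k}{k!}\,a\cdot X^{k-1}n=J\,\nu\cdot a,
\end{equation}
where $J$ is an even integer with $0<J\ll|n|$. For $x\in\ZZ^k$ define
\begin{equation}\label{R}
R(x)=e_N\Big(\sum_{j\le k}P_jx_j\Big)\,T\Big(\sum_{j<k}x_jm_j\Big),
\end{equation}
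which depends only on $x$ modulo $N$, and put
\begin{equation}\label{E}
\theta(t)=(t,t^2,\dots,t^k),\qquad V(t)=R(\theta(t)),\qquad E=\Av_tV(t).
\end{equation}
By \eqref{heis}, $W(Qt)=T(n)V(t)$. In an eigenstate all the $W(t)$ have the
same expectation value, and so
\begin{equation}\label{DeltaE}
\Delta(n)\le\norm E .
\end{equation}
Furthermore $R(x)R(y)=e_N(B(x,y))R(x+y)$ for an alternating integral form
$B$. As $\frac12\omega(L^{Qs}n,L^{Qt}n)=c(t-s)$, this form is given by
\begin{equation}\label{B}
B(\theta(s),\theta(t))=b(t-s)+b(s)-b(t).
\end{equation}

\section{Exponential sums with non-commuting terms}\label{sec sums}

In this section we keep only the algebraic structure just found. Fix
$k\ge2$; implied constants may depend on $k$. Let
$b(t)=b_3t^3+b_5t^5+\cdots\in\ZZ[t]$ have degree less than $k$. The vectors
$\theta(t)$ span $\QQ^k$, so \eqref{B} defines an alternating integral form
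$B$ on $\ZZ^k$, whose coefficients are multiples of those of $b$. Let $\chi$
be a primitive additive character modulo $q$. A {\em $b$-system modulo $q$}
is a family of unitary operators $R(x)$, $x\in(\ZZ/q\ZZ)^k$, on a finite
dimensional Hilbert space, such that
$$
R(x)R(y)=\chi(B(x,y))\,R(x+y).
$$
We define $V(t)$ and $E$ by \eqref{E}.

\begin{thm}\label{nchua}
If $b\neq0$ has degree $r$, then for every $b$-system modulo $q$,
$$
\norm E\ll q^\epsilon
\Big(\frac q{\gcd(q,b_3,b_5,\dots)}\Big)^{-1/\max(4,r)} .
$$
\end{thm}

The proof adapts Hua's induction for scalar sums \cite{Hua}. We diagonalize
a large commutative part of the system. On most eigenspaces only a few
residue classes of $t$ contribute, and we pass to those classes. On the
remaining eigenspaces we use orthogonality instead. The resulting exponent
$1/4$ resembles the one for oscillatory integral operators with a one-sided
fold \cite{GS}.

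\subsection{Preliminaries}
We identify a vector $\xi\in\ZZ^k$ with the polynomial
$\xi(t)=\xi\cdot\theta(t)$, and make three observations.

(a) {\em Factorization.} For $p^\mu\,\|\,q$, let $u_p$ be $1$ modulo
$p^\mu$ and $0$ modulo $q/p^\mu$. Then $R(u_px)$ is a $b$-system modulo
$p^\mu$, with character $\chi(u_p\,\cdot)$. These systems commute and their
product is $R(x)$. By the Chinese remainder theorem, $E$ is the product of
their averages.

(b) {\em Adjoints.} The operators $R(-x)=R(x)^*$ also form a $b$-system,
and its average is $E^*$.

(c) {\em Progressions.} By \eqref{B},
\begin{equation}\label{shift}
V(t+y)=\chi\big(b(t+y)-b(t)-b(y)\big)\,V(t)\,
R\big(\theta(t+y)-\theta(t)\big).
\end{equation}
Given integers $t_0$ and $l\geq1$, write
$\theta(t_0+lt)-\theta(t_0)=Y\theta(t)$ with an integer matrix $Y$, and put
$R'(x)=\chi(-B(\theta(t_0),Yx))R(Yx)$. Then
$V(t_0+lt)=V(t_0)R'(\theta(t))$. Expanding by \eqref{B} gives
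$$
B(Y\theta(s),Y\theta(t))=b(lt-ls)+b(ls)-b(lt),
$$
so $R'$ is a system for the polynomial $b(lt)$.

\subsection{Prime moduli}
We use the following estimate. Let $F\in\FF_p[t_1,\dots,t_l]$, $l\ge2$,
have degree $\delta$ prime to $p$. Suppose that the partial derivatives of
its leading form vanish simultaneously on a subset of
$\overline\FF_p^{\,l}$ of dimension at most $s$. Then, for a non-trivial
additive character $\chi$,
\begin{equation}\label{katz}
\sum_{t\in\FF_p^l}\chi(F(t))\ll_{l,\delta}p^{(l+s)/2}.
\end{equation}
This is due to Deligne \cite[Th\'eor\`eme 8.4]{Del} for $s=0$, and to Katz
\cite[Theorem 4]{Katz} in general. We apply it to high powers of $E^*E$.
Fourth moments of averaged observables are used in a similar way in
\cite{KR}.

\begin{lem}\label{prime}
Let $R$ be a $b$-system modulo a prime $p>k$.

{\rm (i)} If increasing $x_k$ by one multiplies $R(x)$ by $\chi(P)$, where
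$p\nmid P$, then $\norm E\ll p^{-1/2+\epsilon}$.

{\rm (ii)} If $b\not\equiv0\bmod p$, then $\norm E\ll p^{-1/4+\epsilon}$.
\end{lem}

\begin{proof}
Expand $R(x)=\sum_{\xi\bmod p}\chi(\xi\cdot x)\widehat R(\xi)$, where
$\norm{\widehat R(\xi)}\le1$. Put $\varepsilon_i=(-1)^i$. Multiplying out,
and using \eqref{B} together with the identity
$$
\sum_{1\le i<j\le2m}\varepsilon_i\varepsilon_j\big(b(t_i)-b(t_j)\big)
=\sum_{i=1}^{2m}\varepsilon_ib(t_i),
$$
we find
$$
(E^*E)^m=\sum_\xi\widehat R(\xi)\;p^{-2m}\sum_{t\in\FF_p^{2m}}\chi(F_\xi(t)),
$$
where
$$
F_\xi(t)=\sum_i\varepsilon_i(\xi+b)(t_i)
+\sum_{i<j}\varepsilon_i\varepsilon_j\,b(t_j-t_i).
$$
All degrees are now taken modulo $p$. If $\xi+b$ has degree $\delta\geq1$
greater than that of $b$, the leading form of $F_\xi$ is a multiple of
$\sum\varepsilon_it_i^\delta$, and \eqref{katz} applies with $s=0$. In case
(i), $\widehat R(\xi)=0$ unless $\xi_k\equiv P$, so only such $\xi$ occur.
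Thus $\norm E^{2m}\ll_mp^{k-m}$, and we take $m$ large.

In case (ii), let $b$ have leading term $\beta t^\delta$, with $\delta\ge3$
odd. It remains to treat those $\xi$ with $\deg(\xi+b)\le\delta$. If
$\gamma$ is the coefficient of $t^\delta$ in $\xi+b$, the part of $F_\xi$
of degree $\delta$ is
$$
\Phi=\gamma\sum_i\varepsilon_it_i^\delta
+\beta\sum_{i<j}\varepsilon_i\varepsilon_j(t_j-t_i)^\delta .
$$
We have $\partial\Phi/\partial t_i=\delta\varepsilon_iG_i(t_i)$, where
\begin{align*}
G_1(u)&=\gamma u^{\delta-1}
-\beta\sum_{j=1}^{2m}\varepsilon_j(u-t_j)^{\delta-1},\\
G_i(u)&=G_1(u)+2\beta\sum_{j<i}\varepsilon_j(u-t_j)^{\delta-1}.
\end{align*}
The coefficient of $u^{\delta-1}$ in $G_i$ is $\gamma$ for odd $i$ and
$\gamma-2\beta$ for even $i$, so it is non-zero for all $i$ of one parity.
Suppose we are given the coefficients of $G_1$ and the $m$ variables of the
other parity. Since $G_i$ is determined by $G_1,t_1,\dots,t_{i-1}$, the
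equations $G_i(t_i)=0$ then determine the remaining variables in turn, up
to finitely many choices. Hence the critical set of $\Phi$ has dimension at
most $m+k$. In particular $\Phi\ne0$ if $m>k$. Now \eqref{katz} gives
$\norm E^{2m}\ll_mp^{(3k-m)/2}$, and again we take $m$ large.
\end{proof}

\subsection{Prime powers: the eigenspaces}
Let $q=p^\mu$. Define the {\em level} of $b$ to be
$\ell=\max(0,\mu-v_p(b))$. Assume $\ell\ge1$, and put
$$
w=v_p(b)=\mu-\ell,\qquad h=\lceil\ell/2\rceil .
$$
Since $2h+w\ge\mu$, the map $x\mapsto R(p^hx)$ is a homomorphism. The
Hilbert space is therefore the orthogonal sum of spaces $\HH(\xi)$, indexed
by $\xi$ modulo $p^{\mu-h}$, on which $R(p^hx)=\chi(p^h\xi\cdot x)$. Let
$\Pi_\xi$ be the corresponding projections. If $p^h\mid y$ then
$p^\mu\mid b(y)$, so \eqref{shift} becomes
\begin{equation}\label{phase}
V(t+y)\Pi_\xi=\chi\big(F(t+y)-F(t)\big)V(t)\Pi_\xi,\qquad F=\xi+b .
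\end{equation}
The relation $R(x)R(y)=\chi(2B(x,y))R(y)R(x)$ shows that
\begin{equation}\label{move}
R(y)\HH(\xi)=\HH(\xi+2B(\,\cdot\,,y)).
\end{equation}

\begin{lem}\label{cell}
For every $\xi$ we have
$\norm{E\Pi_\xi}\ll p^{-\lfloor\ell/2\rfloor/2}$. If $p>k$ and
$\xi\equiv-b\bmod p^{\mu-h}$, then
$\norm{E\Pi_\xi}\ll p^{-(1-\epsilon)\ell/4}$.
\end{lem}

\begin{proof}
Put $f=\lfloor\ell/2\rfloor$, so that $\mu-h=w+f$. By \eqref{move} and
\eqref{B}, the spaces $V(t)\HH(\xi)$ and $V(t+z)\HH(\xi)$ are orthogonal
unless $2\nabla b$ is congruent to a constant modulo $p^{w+f}$, where
$\nabla b(u)=b(u+z)-b(u)$. In that case, since
$zb'=\sum_{j=1}^k(-1)^{j-1}\nabla^jb/j$, the polynomial $2\,k!\,zb'$ is
congruent to a constant too. Some $b_j$ with $3\le j<k$ has valuation $w$,
and therefore
\begin{equation}\label{orth}
V(t)\HH(\xi)\perp V(t+z)\HH(\xi)\quad\text{unless}\quad p^f\mid2(k!)^2z .
\end{equation}
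Expanding $\norm{Ev}^2$ for $v\in\HH(\xi)$ now gives the first assertion.
It implies the second if $\ell$ is even.

So let $p>k$, $\xi\equiv-b$ and $\ell=2f+1$; thus $h=f+1$. Put
$b^*=b/p^w$ and $\chi^*(z)=\chi(p^{\mu-1}z)$. By \eqref{move}, the
operators $R(p^fx)$ preserve $\HH(\xi)$. If $f=0$, the restriction of $R$
to $\HH(\xi)$ is a $b^*$-system modulo $p$ with character $\chi^*$, and
Lemma~\ref{prime}(ii) applies.

Suppose $f\ge1$. On $\HH(\xi)$ the operators
$Z(x)=\chi(p^fb\cdot x)R(p^fx)$ satisfy $Z(px)=I$, and form a $b^*$-system
modulo $p$ with character $\chi^*$. We have $p^\mu\mid b(p^fu)$ and
$\theta(t+p^fu)-\theta(t)\equiv p^fu\,\theta'(t)\bmod p^{f+1}$. Hence
\eqref{shift} gives
$$
V(t+p^fu)=V(t)Z(u\theta'(t))\quad\text{on }\HH(\xi).
$$
The mean of $Z(u\theta'(t))$ over $u$ is the orthogonal projection
$\Lambda_t$ onto the vectors fixed by $Z(\theta'(t))$. It depends only on
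$t$ modulo $p$. By \eqref{orth}, for $v\in\HH(\xi)$,
$$
\norm{Ev}^2=\Big\|p^{-f}\sum_{0\le t<p^f}V(t)\Lambda_tv\Big\|^2
=p^{-f-1}\sum_{t\bmod p}\langle\Lambda_tv,v\rangle .
$$
Differentiating \eqref{B}, we see that $Z(\theta'(s))$ and $Z(\theta'(t))$
commute up to the factor $\chi^*(-2{b^*}''(t-s))$. For given $s$, this
factor differs from $1$ for all but at most $k$ values of $t$ modulo $p$.
When it does, $\Lambda_sZ(u\theta'(t))\Lambda_s=0$ for $u\not\equiv0$, so
$\Lambda_s\Lambda_t\Lambda_s=p^{-1}\Lambda_s$ and
$\norm{\Lambda_s\Lambda_t}\le p^{-1/2}$. The operator $\sum_t\Lambda_t$ has
the same norm as the block matrix $(\Lambda_s\Lambda_t)_{s,t}$, which is at
most $k+p^{1/2}$ by Schur's test. Thus
$\norm{E\Pi_\xi}^2\ll p^{-f-1/2}=p^{-\ell/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{nchua}}
Fix $0<\epsilon<1$ and put $\rho=(1-\epsilon)/\max(4,r)$. By (a) it
suffices to find $C_0=C_0(k,\epsilon)\geq 1$ such that
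\begin{equation}\label{local}
\norm E\le C_0\,p^{-\rho\ell}
\end{equation}
for every system modulo $p^\mu$ whose polynomial has degree $r$ and level
$\ell$. We use induction on $\ell$, the case $\ell=0$ being trivial.

Let $s$ be the least positive integer with $p^{\epsilon s}\ge2k$, and put
$$
\lambda=(k-1)(s-1)+1+\lfloor\log_pk\rfloor\ge s .
$$
We have $\lambda=1$ for all but finitely many $p$, and $\lambda=1$ implies
$p>k$. If $1\le h<\lambda$, then $p$ and $\ell$ are bounded in terms of $k$
and $\epsilon$, and \eqref{local} holds for large $C_0$. So assume
$h\ge\lambda$.

Call $\xi$ {\em degenerate} if $\xi+b\equiv0\bmod p^{\mu-h-\lambda+1}$, and
let $\Pi$ be the sum of the $\Pi_\xi$ over degenerate $\xi$. There are
$p^{k(\lambda-1)}$ of these. The second part of Lemma~\ref{cell} if
$\lambda=1$, and the first part for the finitely many other primes, give
\begin{equation}\label{deg}
\norm{E\Pi}\le C_1p^{-\rho\ell},\qquad C_1=C_1(k,\epsilon).
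\end{equation}

For a residue class $c$ modulo $p^s$, let $E_c$ be the mean of $V(t)$ over
$t\in c$. We claim that {\em if $\xi$ is not degenerate, then
$E_c\Pi_\xi\neq0$ for fewer than $k$ classes $c$.}

Indeed, $F=\xi+b$ has $v:=v_p(F)\le\mu-h-\lambda$. Let $y$ run over the
multiples of $p^{\mu-v-\lambda}$. These are divisible by $p^h$, hence by
$p^\lambda$ and $p^s$, and so $F(t+y)-F(t)\equiv yF'(t)\bmod p^\mu$.
Averaging \eqref{phase} over $y$, we see that $E_c\Pi_\xi=0$ unless $c$
contains a solution of
$$
p^{-v}F'(t)\equiv0\bmod p^\lambda .
$$
If there were solutions in $k$ different classes, Lagrange interpolation
would give $v_p(p^{-v}F')\ge\lambda-(k-1)(s-1)>\log_pk$. This is
impossible, since $p^{-v}F$ has a non-constant term with coefficient prime
to $p$. The claim follows.

Let $\Pi^c$ be the sum of the $\Pi_\xi$ over the non-degenerate $\xi$ with
$E_c\Pi_\xi\ne0$. Then $E_c(I-\Pi)=E_c\Pi^c$ and $\sum_c\Pi^c\le kI$. The
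same construction for the adjoint system (b) gives projections
$\widetilde\Pi$ and $\widetilde\Pi^c$ with
$$
\norm{\widetilde\Pi E}\le C_1p^{-\rho\ell},\qquad
(I-\widetilde\Pi)E_c=\widetilde\Pi^cE_c,\qquad
\sum_c\widetilde\Pi^c\le kI .
$$
Therefore
$$
(I-\widetilde\Pi)E(I-\Pi)=p^{-s}\sum_c\widetilde\Pi^cE_c\Pi^c .
$$
For unit vectors $v_1,v_2$, Cauchy--Schwarz gives
$\sum_c\norm{\Pi^cv_1}\,\norm{\widetilde\Pi^cv_2}\le k$. Together with
\eqref{deg}, this yields
$$
\norm E\le2C_1p^{-\rho\ell}+kp^{-s}\max_c\norm{E_c}.
$$
By (c), $\norm{E_c}$ is the norm of the average of a system for $b(p^st)$.
The level of this polynomial is less than $\ell$ and at least $\ell-rs$, so
$\norm{E_c}\le C_0p^{-\rho(\ell-rs)}$ by induction. Since
$kp^{-s+\rho rs}\le kp^{-\epsilon s}\le\frac12$, we get
$\norm E\le(2C_1+\frac12C_0)p^{-\rho\ell}$. This proves \eqref{local} once
$C_0\ge4C_1$. \qed

\section{Upper bounds for the rate of convergence}

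\subsection{Scalar sums}
The next lemma is a form of the classical estimates of Hua and Weil.

\begin{lem}\label{hua}
Let $k\ge2$, let $\xi\in\ZZ[t]$ have degree at most $k$, and let $M$ be the
reduced denominator of $\xi_k/N$. Then
$\Av_te_N(\xi(t))\ll M^\epsilon/H_k(M)$.
\end{lem}

\begin{proof}
By the Chinese remainder theorem we need only show
$\Av_te(\varphi(t))\ll p^{\epsilon j}/H_k(p^j)$ when $\varphi$ has
coefficients in $\ZZ[1/p]$ and the coefficient of $t^k$ has denominator
$p^j$, $j\ge1$. Let $p^i$, $i\ge j$, be the common denominator of the
non-constant coefficients. Hua's theorem \cite[Theorem 7.1]{Vau} bounds the
mean by $O(p^{-i(1/k-\epsilon)})$. As $H_k(p^j)\le p^{j/k+1}$, this
suffices for bounded $p$.

For $p>k$ we prove the bound $k^{\lceil j/k\rceil}/H_k(p^j)$, which
suffices once $p^\epsilon\ge k$. It is trivial for $j=0$. If $i=j=1$ it
follows from Weil's bound $(k-1)p^{-1/2}$. If $i\ge2$, the substitution
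$t\mapsto t+p^{i-1}u$ shows that only the roots of $p^i\varphi'$ modulo $p$
contribute. There are fewer than $k$ roots $t_0$, and the top coefficient
of $\varphi(t_0+pt)$ has denominator $p^{j'}$, $j'=\max(j-k,0)$. Since
$H_k(p^j)\le pH_k(p^{j'})$, the bound follows by induction on $j$.
\end{proof}

\subsection{Proof of the upper bounds in Theorem \ref{each}}
We bound $\norm E$ in \eqref{DeltaE}. Part (i) follows from
Theorem~\ref{nchua}, because $0<|b_r|\ll|n|^2$.

In part (ii) we have $b=0$, so $R$ is a homomorphism. There is an
orthonormal basis of vectors on which $R(x)=e_N(\xi\cdot x)$, and
$\xi_k\equiv P_k$ by \eqref{R}. Let $M'$ be the reduced denominator of
$P_k/N$. By \eqref{top}, $M'\mid M\mid JM'$, so
\begin{equation}\label{MM}
H_k(M')\le H_k(M)\le J\,H_k(M').
\end{equation}
For $k\ge2$ we apply Lemma~\ref{hua}. For $k=1$ we have $E=0$ unless
$M'=1$, and the bound again follows from \eqref{MM}. \qed

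\begin{cor}
A sequence of propagators $\UaN$, $N\to\infty$, satisfies QUE if and only
if, for each non-zero $\nu\in\ZZ^{2d}$ fixed by $L$, the reduced
denominator of $\nu\cdot a/N$ tends to infinity.
\end{cor}

\begin{proof}
Sufficiency follows from the bounds just proved and dominated convergence
in \eqref{fourier}. If the denominator equals $M$ infinitely often, then
for those $N$ the unitary operator $T(M\nu)$ commutes with $\UaN$ by
\eqref{egorov}, so $\Delta(M\nu)=1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(i)}
By \eqref{fourier} it is enough to show
\begin{equation}\label{goal}
\Delta(n)\ll_{\alpha,C}|n|^{d+2}N^{-1/\kappa+2\epsilon}.
\end{equation}
If $r(n)\ge3$ this follows from Theorem~\ref{each}(i), since
$r(n)\le K-1\le\kappa$.

If $r(n)\le1$, then $k=k(n)$ satisfies $k+1\le\kappa$. This is clear if
$k\le3$ or $k\le K-2$. If $k=K\ge4$ we are in the first case of
\eqref{kappa}, and if $k=K-1\ge4$ we are in one of the first two.

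For $k+1\le\kappa$ we have $H_k(p^j)^\kappa\ge p^{j+1}$ for all $j\ge1$.
For $j=1$ or $k\le 2$ this holds because $\kappa\ge4$, and otherwise
because $H_k(p^j)\ge\max(p,p^{j/k})$. Hence
$$
\sum_{M\ge1}\frac{M^{1-\epsilon}}{H_k(M)^\kappa}
\le\prod_p\Big(1+\sum_{j\ge1}p^{-1-\epsilon j}\Big)<\infty .
$$
By the Borel--Cantelli lemma, almost every $\alpha$ satisfies
$$
\norm{M\nu\cdot\alpha}_\ZZ\gg_\alpha
|\nu|^{-2d-1}M^{1-\epsilon}H_k(M)^{-\kappa}
$$
for all rational $\epsilon>0$, all $k\le\kappa-1$, all non-zero
$\nu\in\ZZ^{2d}$ and all $M\ge1$. Take $\nu=\nu(n)$ and $M\le2N$ as in
Theorem~\ref{each}. Then $M\nu\cdot a/N$ is an integer, so the left-hand
side is at most $CM|\nu|/N$. Thus
$H_k(M)^\kappa\gg_{\alpha,C}|n|^{-2d-2}N^{1-\epsilon}$, and
Theorem~\ref{each}(ii) gives \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{typical}}
Let $N_2$ be the squarefull part of $N$. Factor $E$ as in (a), and apply
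Lemma~\ref{prime}(i) at the primes $p>k$ with $p\,\|\,N$ and $p\nmid P_k$.
This gives
\begin{equation}\label{sqfree}
\Delta(n)\ll N^{-1/2+\epsilon}\big(N_2\gcd(N,P_k)\big)^{1/2}.
\end{equation}
(For $k=1$ this holds because $E=0$ unless $N\mid P_1$.) Put
$$
\Gamma_N(\alpha)=\sum_{\nu\ne0}|\nu|^{-2d-2}\max_a\gcd(N,2\nu\cdot a),
$$
the maximum being over approximants. If $D$ divides both $N$ and
$2\nu\cdot a$, then $\norm{(2N/D)\nu\cdot\alpha}_\ZZ\le2C|\nu|/D$, which
confines $\alpha\in\TT^{2d}$ to a set of measure $O_C(|\nu|/D)$. So the
integral of $\Gamma_N$ is bounded by a constant times the number of
divisors of $N$. It follows that
$\sum_{N\ge2}\Gamma_N(\alpha)/(N\log^3N)$ converges for almost all
$\alpha$. For such $\alpha$, the integers with
$\Gamma_N(\alpha)\le\log^4N$ and $N_2\le\log N$ have density one. For these
$N$, \eqref{top} and \eqref{sqfree} give
$\Delta(n)\ll|n|^{d+2}N^{-1/2+2\epsilon}$, as required.

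For the last assertion, take $n$ with $k(n)=2$. The lower bound in
Theorem~\ref{each}(ii), proved below, gives $\Delta(n)\gg N^{-1/2}$ on a
set of positive density. \qed

\section{Lower bounds}

\subsection{Eigenfunctions with large expectation values}
We keep the notation of Section~\ref{sec time}, and assume $k\ge2$. The
vectors $Xn,\dots,X^{k-1}n$ are linearly independent. So there are an
integer $g\ge1$ and vectors $z_j\in\ZZ^{2d}$ with
$$
\omega(z_j,L^tn-n)=gt^j,\qquad1\le j<k .
$$
Put $G=G(n)=gQ^k$. For $l\geq1$ we may take $G(ln)=lG(n)$.

\begin{lem}\label{twist}
Suppose that $D=\gcd(N,G)$ equals $1$ or $G$. If $q$ divides $N/D$, and
$\eta\in D\ZZ[t]$ has degree less than $k$, then
$$
\Delta(n)\ge\frac1{2Qq}\,\big\|\Av_t\,e_N(\eta(qt))V(qt)\big\| .
$$
\end{lem}

\begin{proof}
The operator $\Av_tW(t)$ is the direct sum of the compressions of $T(n)$ to
the eigenspaces of $\UaN$. The numerical radius of an operator is at least
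half its norm, so $\Delta(n)\ge\frac12\norm{\Av_tW(t)}$.

Conjugation by $T(\sum y_jz_j)$ multiplies $W(t)$ by $e_N(g\sum y_jt^j)$
and by a constant of modulus one. Inserting such a factor therefore does
not change the norm of the mean of $W(t)$ over any progression.

We deduce that $\norm{\Av_tW(t)}\ge\norm E/Q$. If $G\mid N$, insert
$e(yt/Q)$ and average over $y$ modulo $Q$. If $D=1$, then $N$ is prime to
$Q$, so $S_N\equiv0$ and $L^N\equiv I$ modulo $N$. By \eqref{W},
$W(N)=\pm T(n)$. The sign is $+$, because $N$ is odd and the $N$-th powers
of $W(N)$ and $T(n)$ both equal the scalar $T(Nn)$. Hence $W$ has period
$N$, and $\Av_tW(t)=\Av_tW(Qt)=T(n)E$.

In the mean of $W(Qt)=T(n)V(t)$ we may insert $e_N(\varphi(t))$ for any
$\varphi\in G\ZZ[t]+N\ZZ[t]=D\ZZ[t]$ of degree less than $k$. Take
$\varphi(t)=\eta(t)+yNt/q$ and average over $y$ modulo $q$.
\end{proof}

Case (a) of the next proposition completes the proof of Theorem~\ref{each}.

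\begin{prop}\label{lowflat}
Let $r(n)\le1$ and $k\ge2$. Then $\Delta(n)\ge1/(2QH_k(M))$ in each of the
following cases:

{\rm (a)} $\gcd(N,G)=1$;

{\rm (b)} $n=G(n_0)n_0$ for an integer vector $n_0$, $G=G(n_0)^2$,
$a\in G\ZZ^{2d}$ and $GM\mid N$.
\end{prop}

\begin{proof}
Put $D=\gcd(N,G)$. We first find a unit vector $v$ with
$R(x)v=e_N(\xi\cdot x)v$, where $\xi_k=P_k$ and $D\mid\xi_j$ for $j<k$. In
case (a) any common eigenvector will do. In case (b), $N$ is even, so by
\eqref{heis} the representation $x\mapsto T(\sum x_jm_j)$ has a
non-negative character. It therefore has an invariant vector $v$, for which
$\xi_j=P_j$. These numbers are divisible by $G$, because $a$ is, and
because $c(t)$ depends quadratically on $n$.

The reduced denominator $M'$ of $P_k/N$ divides $N/D$. Write
$H_k(M')=q\sqrt u$, where $u$ is the product of the primes whose exponent
in $M'$ is $1$ modulo $k$. Then $q$ is an integer and $qu\mid M'\mid q^ku$.
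Apply Lemma~\ref{twist} with $\eta(t)=yNt/(qu)-\sum_{j<k}\xi_jt^j$, and
test on $v$. For every integer $y$ we obtain
$$
\Delta(n)\ge\frac1{2Qq}\,\big|\Av_t\,e_N(P_kq^kt^k)\,e(yt/u)\big| .
$$
The function $e_N(P_kq^kt^k)$ has period $u$, so by Parseval's identity the
mean has modulus at least $u^{-1/2}$ for some $y$. Now use \eqref{MM}.
\end{proof}

\begin{prop}\label{lowcurved}
Suppose $b(t)=b_rt^r$, with $r=r(n)\ge3$. If $N=q^r$ with $\gcd(q,G)=1$,
then $\Delta(n)\ge N^{-1/r}/(2Q)$ for every admissible $a$.
\end{prop}

\begin{proof}
By \eqref{B}, the form $B(x,y)$ involves only products $x_iy_j$ with
$i+j=r$. Hence $x\mapsto R(qx_1,q^2x_2,\dots,q^kx_k)$ is a homomorphism. It
has period $q^{r-j}$ in $x_j$ for $j<r$, and does not depend on the other
coordinates. A common eigenvector $v$ therefore satisfies
$V(qt)v=e_N(\xi(qt))v$ for some $\xi\in\ZZ[t]$ of degree less than $r$.
Take $\eta=-\xi$ in Lemma~\ref{twist}.
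\end{proof}

\subsection{Choosing the observable}

\begin{lem}\label{normal}
Let $n\in\QQ^{2d}$ have $k(n)=k$. There is $n'\in\QQ^{2d}$ with $k(n')=k$
such that $\omega(n',X^jn')$ vanishes for $j\le2k-2-K$, and equals
$\omega(n,X^jn)$ for larger $j$.
\end{lem}

\begin{proof}
We treat the odd $j\le2k-2-K$ in decreasing order, modifying $n$ each time.
Choose $z\in\QQ^{2d}$ with $\omega(z,X^{k-1}n)\ne0$, and put
$m=X^{k-1-j}z$. Then $\omega(m,X^in)$ is zero for $i>j$ and non-zero for
$i=j$. Since $2k-2-j\ge K$, we also have $X^{k-1}m=0$, and
$\omega(m,X^im)=0$ for $i\ge j$. So replacing $n$ by $n+um$ changes neither
$k(n)$ nor $\omega(n,X^in)$ for $i>j$, and adds $2u\,\omega(m,X^jn)$ to
$\omega(n,X^jn)$. A suitable $u\in\QQ$ makes the sum zero.
\end{proof}

After clearing denominators, the lemma has two consequences.
\begin{itemize}
\item[(A)] In the first two cases of \eqref{kappa} there is an integer
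vector $n$ with $k(n)=\kappa_0-1$ and $r(n)=0$.
\item[(B)] If $K\ge4$ is even, there is an integer vector to which
Proposition~\ref{lowcurved} applies with $r=K-1$. Indeed
$\omega(x,X^{K-1}y)$ is then a non-zero symmetric form, so some $n$ has
$r(n)=K-1$ and $k(n)=K$.
\end{itemize}

\subsection{Exceptional approximants}

\begin{lem}\label{metric}
Fix $j\ge1$ and a primitive vector $\nu\in\ZZ^{2d}$. For almost all
$\alpha$ there are infinitely many primes $p$ such that, with $N=p^{j+1}$,
the admissible vector $a$ nearest to $N\alpha$ satisfies
$p\mid2\nu\cdot a$.
\end{lem}

\begin{proof}
For odd $p$, the condition says that $p^j\alpha$ lies in a set
$\Omega_p\subset\TT^{2d}$ made of $p^{2d-1}$ disjoint cubes of side $1/p$.
This event has probability $1/p$. The Fourier coefficient of the indicator
of $\Omega_p$ at $m$ has modulus at most
$p^{-1}\prod_i\min(1,p/|m_i|)$. For primes $p<p'$, the frequencies common
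to the two events lie in $(pp')^j\ZZ^{2d}$. By Parseval's identity their
covariance is at most $((1+\Sigma)^{2d}-1)/(pp')$, where
$$
\Sigma=\sum_{z\in\ZZ\setminus\{0\}}\min\Big(1,\frac p{p'|z|}\Big)
\min\Big(1,\frac{p'}{p|z|}\Big)
\le\sum_{z\ne0}\frac p{p'|z|}\Big(\frac{p'}{p|z|}\Big)^{1/2}
\ll\Big(\frac p{p'}\Big)^{1/2}.
$$
The sum of the covariances over $p'>p$ is thus $O(1/p)$. So the number of
successful primes up to $x$ has variance bounded by a constant times its
mean $\sum_{2<p\le x}1/p$. The mean tends to infinity, and Chebyshev's
inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}
If $\kappa=4$, take any $n$ with $k(n)=2$. Lemma~\ref{metric} with $j=1$
gives infinitely many $N=p^2$ with $M\mid2p$. For large $p$,
Proposition~\ref{lowflat}(a) gives $\Delta(n)\gg p^{-1/2}=N^{-1/4}$.

If $\kappa>4$ and one of the first two cases of \eqref{kappa} holds, take
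$n$ from (A), so that $k=\kappa-1$. Lemma~\ref{metric} with $j=k$ gives
infinitely many $N=p^{\kappa}$ with $M\mid2p^k$. Then $H_k(M)\ll p$, and
$\Delta(n)\gg1/p=N^{-1/\kappa}$.

In the remaining case $\kappa=K-1>4$, and $K$ is even, because odd $K$
always falls under the first case. We use (B) and
Proposition~\ref{lowcurved}, which apply to every $\alpha$. \qed

\subsection{Proof of Theorem \ref{every}}
We have $\tau_2(\beta)\ge4$ by Dirichlet's theorem, and
$\tau_k(\beta)\ge k$ on taking $M$ to be a $k$-th power. In particular
$\kappa(\alpha)\ge\max(4,K-1)$.

Let $\tau>\tau'>\kappa(\alpha)$ and fix $n$. If $r(n)\ge3$, the bound
$\Delta(n)\ll N^{-1/\tau}$ follows from Theorem~\ref{each}(i). If $k(n)=1$,
then $M\to\infty$ by \eqref{erg}, so $\Delta(n)=0$ for large $N$. Otherwise,
since $\nu\cdot\alpha$ is irrational,
$$
H_k(M)^{-\tau'}\ll|\nu\cdot\alpha-\nu\cdot a/N|\ll1/N ,
$$
and Theorem~\ref{each}(ii) gives the bound.

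Conversely, let $0<\tau<\kappa(\alpha)$. We find $n$ and $C$ such that
$\Delta(n)\gg N^{-1/\tau}$ for approximants with arbitrarily large $N$. If
$K\ge4$ is even and $\tau<K-1$, this follows from (B). If $K$ is odd then
(A) provides $n$ with $r(n)=0$ and $k(n)=K$, so the term $K-1$ in the
definition of $\kappa(\alpha)$ is redundant; the same is true if $K=2$. We
may therefore assume $\tau<\tau_k(\beta)$, where $\beta=\nu\cdot\alpha$,
$\nu=\nu(n_0)$, $k=k(n_0)\ge2$ and $r(n_0)\le1$.

If $\tau\le k$, take $n=n_0$ and $N=p^k$ in Proposition~\ref{lowflat}(a).
If $\tau>k$, take $n$ and $G$ as in Proposition~\ref{lowflat}(b). There are
fractions $l/M_0$, with $M_0$ arbitrarily large, such that
$|\beta-l/M_0|<H_k(M_0)^{-\tau}$. As $H_k(M_0)^\tau\ge M_0$, the integer
$$
N=GM_0\big\lfloor H_k(M_0)^\tau/M_0\big\rfloor
$$
has the order of magnitude $H_k(M_0)^\tau$. Then $Nl/M_0$ is a multiple of
$G$ within distance $G$ of $\nu\cdot N\alpha$. Since $\nu$ is primitive,
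there is $a\in G\ZZ^{2d}$ with $\nu\cdot a=Nl/M_0$ and $|a-N\alpha|\le C$,
where $C$ depends only on $\nu$ and $G$. This $a$ is admissible because $N$
is even. We have $M\mid M_0$, so Proposition~\ref{lowflat}(b) gives
$\Delta(n)\gg1/H_k(M_0)\gg N^{-1/\tau}$. \qed

\end{document}
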